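\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{The critical exponent for explosion of the porous medium equation with multiplicative space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the critical growth rate of the noise for nonnegative solutions of
$\partial_t u=\partial_x^2(u^m)+\sigma(u)\dot W$ on a periodic interval, where $\dot W$ is a space-time white noise. Solutions stay bounded if $|\sigma(u)|\le C(1+u^{1+m/2})$. They explode with positive probability, from every nonzero initial condition, if $\sigma(u)=u^\gamma$ with $\gamma>1+\frac m2$. The earlier existence theory for $m>1$ stopped at the growth rate $u^{(m+1)/2}$. When a reaction term $u^\beta$ with $\beta>1$ is added, a second threshold appears at $\gamma=\min\{\frac{\beta+1}{2},\frac{\beta+m+2}{4}\}$.
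\end{abstract}

\section{Introduction}

We ask how fast the noise coefficient of a nonlinear diffusion equation can grow before solutions become infinite in finite time. The equation is
\begin{equation}\label{spde}
\begin{cases}
\partial_t u=\partial_x^2\Phi(u)+b(u)+\sigma(u)\dot W, & x\in D,\ t>0,\\
u(0,x)=u_0(x)\ge 0 \text{ bounded},
\end{cases}
\end{equation}
where $D=[-\pi,\pi]$ carries periodic boundary conditions and $\dot W$ is a space-time white noise. The model coefficients are $\Phi(u)=u^m$, $\sigma(u)=u^\gamma$, and either $b\equiv0$ or $b(u)=u^\beta$ with $\beta>1$. This is the porous medium equation when $m>1$ and the fast diffusion equation when $m<1$. Set
\begin{equation}\label{gammastar}
\gamma_*:=\min\Big\{\frac{\beta+1}{2},\frac{\beta+m+2}{4}\Big\}.
\end{equation}
Our results divide the parameters as follows (see Figure \ref{fig}).
\begin{itemize}
\item[(A)] If $b\equiv0$ and $\gamma>1+\frac m2$, every nonzero solution explodes with positive probability (Section \ref{S:explosion}).
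\item[(B)] If $b\equiv0$ and $\gamma\le1+\frac m2$, no solution explodes (Section \ref{S:global}).
\item[(C)] If $b(u)=u^\beta$ and $\gamma_*<\gamma\le 1+\frac m2$, the noise prevents the blow-up that the reaction would cause (Section \ref{S:reaction}).
\item[(D)] If $b(u)=u^\beta$ and $\gamma<\gamma_*$, $\gamma\le\frac\beta2$ or $\gamma>1+\frac m2$, solutions with large constant initial data explode with high probability (Section \ref{S:reaction}).
\end{itemize}
Thus (A) and (B) settle the problem for the equation without reaction. With reaction, we do not decide the curve $\gamma=\gamma_*$, $\beta<m+2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2,yscale=1.7]
\fill[gray!25] (1,1)--(2,1.5)--(4,2)--(1,2)--cycle;
\draw[->] (1,0.4)--(5,0.4) node[right]{$\beta$};
\draw[->] (1,0.4)--(1,2.6) node[above]{$\gamma$};
\draw[thick] (1,2)--(4,2);
\draw[thick,dashed] (1,1)--(2,1.5)--(4,2);
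\draw[dotted] (2,1.5)--(2,0.4) node[below]{$m$};
\draw[dotted] (4,2)--(4,0.4) node[below]{$m+2$};
\node[below] at (1,0.4){$1$};
\node[left] at (1,1){$1$};
\node[left] at (1,2){$1+\frac m2$};
\node at (1.7,1.72){C};
\node at (3,1){D};
\node at (3,2.35){D};
\end{tikzpicture}
\caption{Regions for $b(u)=u^\beta$, drawn for $m=2$. The dashed curve is $\gamma=\gamma_*$.}\label{fig}
\end{figure}

For the heat equation, $m=1$, the case $b\equiv0$ is understood. Mueller \cite{M91} proved global existence for $\gamma<\frac32$. Mueller and Sowers \cite{MS93} proved explosion for large $\gamma$, and Mueller \cite{M00} reached every $\gamma>\frac32$. Salins \cite{S25} showed that there is no explosion at $\gamma=\frac32$. Colored noise in higher dimensions is treated in \cite{SZ25}. With a reaction term, Salins \cite{S26} proved global existence for $\frac{\beta+1}{2}<\gamma\le\frac32$. Salins and Zhang \cite{SZ26}, building on work of Joseph and Ovhal \cite{JO}, proved explosion for $\gamma<\frac{\beta+3}{4}$. These arguments rest on the linearity of the diffusion. Our proofs allow $m=1$, where they give the picture proved or predicted in these papers, but our subject is $m\ne1$.

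Much less is known in that case. Most of the theory of stochastic porous medium equations concerns spatially regular noise \cite{BDR}. The closest work to ours is by Dareiotis, Gerencs\'er and Gess \cite{DGG}. For $m>1$ and space-time white noise, they construct martingale solutions when $\sigma$ is continuous and $|\sigma(u)|\le C+\delta|u|^{(m+1)/2}$ with $\delta$ small. They use Dirichlet boundary conditions and allow signed solutions, which we do not. We know of no earlier result for faster growth, on either global existence or explosion. For nonnegative periodic solutions we raise the exponent by $\frac12$, remove the smallness condition, and show that the new exponent cannot be improved. The corner of $\gamma_*$ at $\beta=m$ sits where deterministic blow-up changes from global to localized \cite{SGKM}.

A scaling heuristic predicts the exponent. A bump of height $h$ and width $\ell$ diffuses in time $\ell^2h^{1-m}$, and the noise changes its mass by a fixed fraction in time $\ell h^{2-2\gamma}$. These times agree when the mass $h\ell$ equals $h^{m+2-2\gamma}$. High bumps therefore cost little mass exactly when $\gamma>1+\frac m2$.

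The proofs start from the idea of \cite{SZ26}, which develops that of \cite{M91,S25}. The $L^1$ norm $I(t)$ is a semimartingale, and as long as it is at most $M$,
\[
\E\iint b(u)\le M,\qquad \E\iint\sigma(u)^2\le M^2 .
\]
These two bounds limit the probability that the $L^\infty$ norm triples, and a Lyapunov function of the mass decides between explosion and global existence. The bounds hold for every $\Phi$, but using them requires two new steps.

First, \eqref{spde} has no mild formulation, and its diffusivity degenerates where $u$ is small. We compare $u$ with a barrier that starts from a constant and receives exactly the same forcing $b(u)+\sigma(u)\dot W$. The barrier stays near that constant, so it is a small perturbation of a linear stochastic convolution, and the noise cancels in the comparison. Subtracting a linear convolution from a quasilinear equation is a device also used by Otto and Weber \cite{OW}.

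Second, a function of $I(t)$ alone cannot detect noise-induced explosion, during which the mass stays finite. We sum convex functions of local masses over all scales. For $\gamma>1+\frac m2$ this gives $\E\iint\sigma(u)^2\le CI(0)$ up to the explosion time, and no nonzero global solution can satisfy this bound. This replaces the branching construction of \cite{M00}.

Section \ref{S:setup} states the results, and Section \ref{S:ito} derives the It\^o formulas. Sections \ref{S:explosion} and \ref{S:global} treat the equation without reaction, and Section \ref{S:reaction} adds the reaction. Solutions are constructed in Section \ref{S:existence}.

\section{Assumptions, definitions and results}\label{S:setup}

We write $\int f$ for $\int_Df\,dx$, $\langle f,g\rangle$ for $\int fg$, and $|f|_p$ for the norm of $L^p(D)$. Functions on $D$ are periodic, filtrations satisfy the usual conditions, and $\inf\emptyset=\infty$. The positive constants $c$ and $C$ may differ between occurrences.

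\begin{assumption}\label{A1}
The functions $\Phi,b,\sigma$ are continuous on $[0,\infty)$ and vanish at $0$, and $b\ge0$. The function $\Phi$ is nondecreasing, and $\Phi(r)=r^m$ for $r\ge1$, where $m>0$. The initial condition $u_0$ is deterministic, bounded and nonnegative.
\end{assumption}

A \emph{solution} of \eqref{spde} consists of a stopping time $\tau_\infty>0$ and a nonnegative predictable random field $u$ on $[0,\tau_\infty)$ with the following properties.
\begin{itemize}
\item[(i)] Almost surely, $|u(t)|_\infty$ is bounded on compact subintervals of $[0,\tau_\infty)$, and it is unbounded on $[0,\tau_\infty)$ if $\tau_\infty<\infty$.
\item[(ii)] For each $\phi\in C^2(D)$, almost surely for all $t<\tau_\infty$,
\begin{equation}\label{weak}
\langle u(t),\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\big(\langle\Phi(u),\phi''\rangle+\langle b(u),\phi\rangle\big)ds+\int_0^t\!\!\int\sigma(u)\phi\,W(dx\,ds).
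\end{equation}
\end{itemize}
The solution \emph{explodes} on the event $\{\tau_\infty<\infty\}$. By \eqref{weak}, $u$ is weakly continuous in time, so $|u(t)|_\infty$ is lower semicontinuous. Define
\[
I(t):=\int u(t),\qquad \tau(B):=\inf\{t<\tau_\infty:|u(t)|_\infty>B\},\qquad \tau_n:=\tau(3^n).
\]
Then $\tau_n\uparrow\tau_\infty$. If $|u_0|_\infty\le B$, then $|u|_\infty\le B$ up to and including time $\tau(B)$. Fix an integer $n_0\ge1$ with $|u_0|_\infty\le3^{n_0}$. We always take $n\geq n_0$ in $\tau_n$.

The first two theorems apply to every solution, whether or not it is unique.

\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold with $b\equiv0$.
\begin{itemize}
\item[(a)] If $|\sigma(r)|\le C_1(1+r^{1+m/2})$, then $\tau_\infty=\infty$ almost surely. There is $C=C(m,C_1)$ such that for all $n\ge1$,
\begin{equation}\label{tail}
\P\Big(\sup_{t\ge0}|u(t)|_\infty>3^{n_0+n}\Big)\le \frac{C\,I(0)}{\sqrt n}.
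\end{equation}
\item[(b)] Suppose that $\sigma(r)\ne0$ for $r>0$, and that $\liminf_{r\to\infty}r^{-\gamma}|\sigma(r)|>0$ for some $\gamma>1+\frac m2$. Then $I(t)$ has a finite limit as $t\uparrow\tau_\infty$, and there is $C$, independent of $u_0$, such that
\[
\P(\tau_\infty<\infty)\ge\frac{I(0)}{I(0)+C}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let Assumption \ref{A1} hold, with $b(r)=r^\beta$ and $\sigma(r)=r^\gamma$ for $r\ge1$, where $\beta>1$ and $\gamma>0$.
\begin{itemize}
\item[(a)] If $\gamma_*<\gamma\le1+\frac m2$, then $\tau_\infty=\infty$ almost surely.
\item[(b)] If $\gamma<\gamma_*$, $\gamma\le\frac\beta2$ or $\gamma>1+\frac m2$, then for constant initial conditions $\P(\tau_\infty<\infty)\to1$ as $I(0)\to\infty$.
\end{itemize}
\end{theorem}

The next assumption is used only to obtain existence and uniqueness.

\begin{assumption}\label{A2}
The function $\Phi$ is locally Lipschitz on $[0,\infty)$. For each $B$ there is $L$ such that for $0\le r,s\le B$,
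\begin{equation}\label{mono}
|b(r)-b(s)|^2+|\sigma(r)-\sigma(s)|^2\le L\,(\Phi(r)-\Phi(s))(r-s).
\end{equation}
\end{assumption}

Let $\Phi(r)=r^m$ with $m\ge1$. By the Cauchy--Schwarz inequality, \eqref{mono} holds for powers with exponent at least $\frac{m+1}2$. For a smaller exponent $\gamma$ it holds for $r^\gamma\wedge r^{(m+1)/2}$. For any $m>0$, Assumption \ref{A2} also holds if $\Phi$ is locally bi-Lipschitz and $b,\sigma$ are locally Lipschitz.

\begin{theorem}\label{T3}
Let Assumption \ref{A1} hold.
\begin{itemize}
\item[(a)] Under Assumption \ref{A2}, for any given white noise, \eqref{spde} has exactly one solution.
\item[(b)] If $b\equiv0$, $\Phi$ is strictly increasing and $|\sigma(r)|\le C_1(1+r^{1+m/2})$, then a solution with $\tau_\infty=\infty$ exists on some probability space.
\end{itemize}
\end{theorem}

Theorems \ref{T1} and \ref{T3} give the following answer for pure powers.

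\begin{corollary}
Let $m\ge1$, $\gamma\ge\frac{m+1}2$ and $I(0)>0$. The unique solution of $\partial_tu=\partial_x^2(u^m)+u^\gamma\dot W$ explodes with positive probability if and only if $\gamma>1+\frac m2$.
\end{corollary}

For $\Phi(r)=r^m$ with $m<1$ we do not prove uniqueness, and we construct solutions only in the setting of Theorem \ref{T3}(b). Theorem \ref{T1}(b) still shows that no global, locally bounded solution exists above the critical exponent when $I(0)>0$.

\section{It\^o formulas for the total and the local mass}\label{S:ito}

Taking $\phi=1$ in \eqref{weak} gives
\begin{equation}\label{mass}
I(t)=I(0)+J(t)+N(t),\qquad J(t):=\int_0^t\!\!\int b(u),\qquad Q(t):=\int_0^t\!\!\int\sigma(u)^2,
\end{equation}
where $N$ is a continuous local martingale with quadratic variation $Q$. Let $\tau^1_M:=\inf\{t<\tau_\infty:I(t)\ge M\}$. Given stopping times $\rho\le\rho'$, we write $\Delta J$ and $\Delta Q$ for the increments over $[\rho,\rho')$. They are zero if $\rho=\rho'$. The first lemma is that of \cite[Section 3]{SZ26}.

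\begin{lemma}\label{L:mass}
Suppose that on $\{\rho<\rho'\}$ we have $\rho'\le\tau_\infty$ and $I\le M$ on $[\rho,\rho')$. Then $\E\Delta J\le M$ and $\E\Delta Q\le M^2$. If $b\equiv0$ and $M>I(0)$, then also
\[
\E Q(\tau_M^1\wedge\tau_\infty)\le MI(0),\qquad \P(\tau^1_M<\infty)\le I(0)/M.
\]
\end{lemma}

\begin{proof}
Stop all processes at $t\wedge\tau_n$. By \eqref{mass}, $\E\Delta J$ is the expected increment of $I$. Since $d(I^2)=2I\,dJ+2I\,dN+dQ$, the quantity $\E\Delta Q$ is at most the expected increment of $I^2$. If $b\equiv0$, then $I$ is a nonnegative martingale and $I^2\le MI$ up to $\tau_M^1$. Now let $t,n\to\infty$.
\end{proof}

We turn to local masses. Fix $a>0$, $\eta>0$ and an integer $k_0\ge0$, and put
\[
\ell_k:=2^{-k},\qquad h_k:=2^{k/a},\qquad \Lambda:=2^{1+1/a}.
\]
Let $p_k$ be the periodization of the Poisson kernel $\ell_k/(\pi(\ell_k^2+x^2))$. Direct computation with this kernel gives
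\begin{equation}\label{poisson}
\begin{gathered}
\int p_k=1,\qquad |p_k''|\le6\ell_k^{-2}p_k,\qquad p_{k+1}\ge\tfrac12p_k,\qquad p_k\ge c\ell_k,\\
\int_{|x|\le\ell_k}p_k^2\ge c\ell_k^{-1},\qquad p_k(x)\le3p_k(y)\ \text{ if }|x-y|\le\ell_k .
\end{gathered}
\end{equation}
Choose a convex $f\in C^2([0,\infty))$ with $f=0$ on $[0,\frac12]$, $0\le f'\le1$, and $f''>0$ on $[1,9\Lambda]$. Define
\begin{equation}\label{F}
r_k(t,x):=\frac{(p_k*u(t))(x)}{h_k},\qquad F(t):=\sum_{k\ge k_0}h_k^{1-\eta}\int f(r_k(t,x))\,dx.
\end{equation}
Since $f(r)\le r$,
\begin{equation}\label{Fbound}
0\le F\le\varepsilon I,\qquad \varepsilon:=\sum_{k\ge k_0}h_k^{-\eta}<\infty .
\end{equation}
Up to time $\tau_n$, only the finitely many terms with $h_k<2\cdot3^n$ can be nonzero. Apply It\^o's formula to $f(r_k(t,x))$, using \eqref{weak}, and integrate in $x$. This shows that $F$ is a semimartingale with drift $\mathcal D+\mathcal R+\mathcal N$, where
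\begin{gather*}
\mathcal D=\sum_{k\geq k_0} h_k^{-\eta}\int f'(r_k)\,p_k''*\Phi(u),\qquad
\mathcal R=\sum_{k\geq k_0} h_k^{-\eta}\int f'(r_k)\,p_k*b(u)\ge0,\\
\mathcal N=\frac12\sum_{k\geq k_0} h_k^{-1-\eta}\iint f''(r_k(x))\,p_k(x-y)^2\sigma(u(y))^2\,dx\,dy\ge0 .
\end{gather*}
Its local martingale part is a martingale when stopped at $\tau_n$.

\begin{lemma}\label{L:F}
The following hold with constants $c,C$ that do not depend on $k_0$.
\begin{itemize}
\item[(a)] For $q\ge\max\{m,1\}$,
\[
|\mathcal D|\le C\sum_{k\ge k_0}h_k^{2a-\eta+m-q}\int_{\{u>h_{k_0}/4\}}u^q .
\]
\item[(b)] There is $M_*=M_*(a,k_0)$ such that, whenever $I\ge M_*$, there is a function $h(y)$ with $h_{k_0}\le h(y)\le\sup_k p_k*u(y)$ and
\[
\mathcal N\ge c\int h(y)^{a-1-\eta}\sigma(u(y))^2\,dy .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Y=p_k*u^q$. Where $f'(r_k)\ne0$, Jensen's inequality gives $Y\ge(h_k/2)^q$. Hence, at these points,
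\[
p_k*\Phi(u)\le1+Y^{m/q}\le Ch_k^{m-q}Y.
\]
The set $\{u\le h_k/4\}$ contributes at most $(h_k/4)^q\le Y/2$ to $Y$, so $Y\le2p_k*(u^q1_{\{u>h_k/4\}})$. Use $|p_k''|\le6h_k^{2a}p_k$ and integrate.

(b) Since $p_{k_0}\ge c\ell_{k_0}$, we can choose $M_*$ so that $I\ge M_*$ forces $r_{k_0}\ge3$ everywhere. Fix $y$. By \eqref{poisson}, $r_{k+1}(y)\ge r_k(y)/\Lambda$. Because $u$ is bounded, $r_k(y)\to0$. Let $k=k(y)$ be the first index $k\ge k_0$ with $r_k(y)\le3\Lambda$. Then $r_k(y)\in[3,3\Lambda]$, and so $r_k(x)\in[1,9\Lambda]$ for $|x-y|\le\ell_k$. It follows that
\[
\int f''(r_k(x))\,p_k(x-y)^2dx\ge c\ell_k^{-1}=ch_k^a .
\]
For each $y$, keep only the term $k(y)$ in $\mathcal N$, and set $h(y)=h_{k(y)}$.
\end{proof}

\section{Proof of Theorem \ref{T1}: Case $\gamma>1+\frac m2$}\label{S:explosion}

The following estimate allows any $b\ge0$.

\begin{proposition}\label{P:QV}
Suppose that $\liminf_{r\to\infty}r^{-\gamma}|\sigma(r)|>0$ for some $\gamma>1+\frac m2$. There is $C$, independent of $u_0$, $t$ and $n$, such that
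\[
\E Q(t\wedge\tau_n)\le C\,\E I(t\wedge\tau_n).
\]
\end{proposition}

\begin{proof}
The condition on $\gamma$ lets us choose $1<a<2\gamma-m-1$. Take $\eta=a-1$ and $q=2\gamma$. By Lemma \ref{L:F}(b), $\mathcal N\ge c_1\int\sigma(u)^2$ whenever $I\ge M_*$, with $c_1$ independent of $k_0$. The exponent in Lemma \ref{L:F}(a) is $a+1+m-2\gamma<0$. We can therefore fix $k_0$ so large that, at all times,
\[
|\mathcal D|\le\frac{c_1}2\int\sigma(u)^2 .
\]
Let $V_0\in C^2([0,\infty))$ be convex and nondecreasing, with $V_0(0)=0$, $V_0'$ bounded, and $V_0''=2$ on $[0,M_*]$. The drift of $V_0(I)$ is nonnegative, and it is at least $\int\sigma(u)^2$ when $I\le M_*$. Thus $V:=F+c_1V_0(I)$ has drift at least $\frac{c_1}2\int\sigma(u)^2$ at all times. By \eqref{Fbound}, $0\le V\le CI$. Taking expectations at $t\wedge\tau_n$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Since $b\equiv0$, we have $\E I(t\wedge\tau_n)=I(0)$. Proposition \ref{P:QV} and monotone convergence give $\E Q(\tau_\infty)\le CI(0)$. So $I$ is an $L^2$-bounded martingale, and its limit $I_*$ as $t\uparrow\tau_\infty$ satisfies
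\begin{equation}\label{Istar}
\E I_*=I(0),\qquad \E I_*^2\le I(0)^2+CI(0).
\end{equation}
For each $\delta>0$, the hypotheses on $\sigma$ give $c_\delta>0$ with $\sigma(r)^2\ge c_\delta(r-\delta)$ for all $r\ge0$. Hence $\int\sigma(u)^2\ge c_\delta(I-2\pi\delta)$. On $\{\tau_\infty=\infty\}$, the finiteness of $Q(\infty)$ then forces $I_*\le2\pi\delta$ for every $\delta$. Thus $I_*=0$ on this event. By the Cauchy--Schwarz inequality,
\[
I(0)^2=\big(\E[I_*;\tau_\infty<\infty]\big)^2\le\E I_*^2\;\P(\tau_\infty<\infty).
\]
Together with \eqref{Istar}, this is the stated bound.
\end{proof}

\section{Proof of Theorem \ref{T1}: Case $\gamma\le1+\frac m2$}\label{S:global}

We first estimate linear convolutions, then build the barrier, and finally compare it with $u$.

Let $S_t=e^{t\partial_x^2}$. Write $g=\bar g+\sum_{k\ge0}\Pi_kg$ for a smooth Littlewood--Paley decomposition on $D$. Here $\bar g$ is the mean, and $\Pi_kg=\psi_k*g$ has frequencies of order $2^k$. We use the standard bounds \cite[Chapter 2]{BCD}, for $1\le p\le q\le\infty$:
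\begin{equation}\label{LP}
\begin{gathered}
|\psi_k|_p\le C2^{k(1-1/p)},\qquad |\Pi_kg|_q\le C2^{k(1/p-1/q)}|\Pi_kg|_p,\\
|S_t\Pi_kg|_p+4^{-k}|\partial_x^2S_t\Pi_kg|_p\le Ce^{-c4^kt}|\Pi_kg|_p .
\end{gathered}
\end{equation}
We also use the characterization of Besov seminorms by differences: for $0<s<1$,
\begin{equation}\label{besov}
[g]_s:=\sup_k2^{ks}|\Pi_kg|_8\quad\text{is equivalent to}\quad\sup_{y\ne0}|y|^{-s}|g(\cdot+y)-g|_8 .
\end{equation}
For $K\ge1$ put $w_k:=\min\{2^k/K,\,K/2^k\}^{1/16}$. The sum $\sum_kw_k$ is bounded by an absolute constant.

\begin{lemma}\label{L:linear}
Let $K\ge1$ and $\epsilon\in(0,1)$. Let $\varphi,g$ be predictable fields on $[0,\infty)\times D$ with $\varphi^2\le K$ and $0\le g\le K^2$. Define
\[
Z(t):=\int_0^tS_{t-s}\big(\varphi(s)\,dW(s)\big)+\int_0^tS_{t-s}g(s)\,ds=:Z^1(t)+Z^2(t).
\]
Outside an event of probability at most $C_\epsilon\,\E\big[K^2\iint\varphi^2+K\iint g\big]$,
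\begin{equation}\label{good}
\sup_{t\ge0}|\bar Z(t)|\le\epsilon\quad\text{and}\quad\sup_{t\ge0}2^{k/8}|\Pi_kZ(t)|_8\le\epsilon w_k\ \text{ for all }k .
\end{equation}
\end{lemma}

\begin{proof}
The mean is $\bar Z(t)=\frac1{2\pi}\int_0^t\!\int(\varphi\,dW+g)$. It is controlled by the inequalities of Doob and Markov, because $K\ge1$.

For $Z^1$ we claim that, for $p\in\{2,8\}$,
\begin{equation}\label{block}
\E\sup_{t\ge0}|\Pi_kZ^1(t)|_p^p\le C2^{k(2-p/2)}\,\E\iint|\varphi|^p .
\end{equation}
Let $M(t,x)=\int_0^t\!\int\psi_k(x-y)\varphi\,W(dy\,ds)$ and $t_i=i4^{-k}$. Put
\[
M_i(s)=M(s)-M(t_i),\qquad m_i=\sup_{t_i\le s\le t_{i+1}}|M_i(s)|_p .
\]
For $t\ge t_i$ and $t'=t\wedge t_{i+1}$, integration by parts gives
\[
\int_{t_i}^{t'}S_{t-s}\,dM(s)=S_{t-t'}M_i(t')+\int_{t_i}^{t'}\partial_x^2S_{t-s}M_i(s)\,ds .
\]
By \eqref{LP}, this has $L^p$ norm at most $Ce^{-c4^k(t-t')}m_i$. Summing over $i$ yields $\sup_t|\Pi_kZ^1(t)|_p\le C\sup_im_i$. The Burkholder--Davis--Gundy inequality at each $x$, followed by the inequalities of H\"older and Young, gives
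\[
\E m_i^p\le C\,\E\int\Big(\int_{t_i}^{t_{i+1}}\psi_k^2*\varphi^2\,ds\Big)^{p/2}dx\le C4^{-k(p/2-1)}|\psi_k|_2^p\;\E\int_{t_i}^{t_{i+1}}\!\!\int|\varphi|^p .
\]
Summing over $i$ proves \eqref{block}.

Let $X=K^2\,\E\iint\varphi^2$, and let $\pi_k$ be the probability that $\sup_t2^{k/8}|\Pi_kZ^1|_8>\epsilon w_k/2$. If $2^k\le K$, use $2^{k/8}|\Pi_kZ^1|_8\le C2^{k/2}|\Pi_kZ^1|_2$ and \eqref{block} with $p=2$. If $2^k>K$, use \eqref{block} with $p=8$ and $\varphi^8\le K^3\varphi^2$. Markov's inequality gives
\[
\pi_k\le C_\epsilon(2^k/K)^{15/8}X\quad(2^k\le K),\qquad \pi_k\le C_\epsilon(K/2^k)^{1/2}X\quad(2^k>K).
\]
Hence $\sum_k\pi_k\le C_\epsilon X$.

For $Z^2$, let $Y=K\iint g$. Young's inequality gives
\[
2^{k/8}|\Pi_kZ^2|_8\le 2^{k/8}|\psi_k|_8\iint g\le C(2^k/K)Y .
\]
H\"older's inequality in time, \eqref{LP} and $g^8\le K^{14}g$ give
\[
2^{k/8}|\Pi_kZ^2|_8\le C2^{k/8}4^{-7k/8}\Big(\iint g^8\Big)^{1/8}\le C(K/2^k)^{13/8}Y^{1/8}.
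\]
The smaller of these two bounds is at most $\epsilon w_k/2$ for every $k$ as soon as $Y\le c_\epsilon$. Markov's inequality for $Y$ finishes the proof.
\end{proof}

Let $\mathcal Tg(t):=\int_0^t\partial_x^2S_{t-s}g(s)\,ds$. The next lemma is deterministic.

\begin{lemma}\label{L:nonlinear}
There are absolute constants $\delta_0\in(0,1)$ and $C_0\ge1$ with the following property. Let $R:\mathbb R\to\mathbb R$ have Lipschitz constant at most $\delta_0$, and let $Z$ satisfy \eqref{good}. Then the equation $v=Z+\mathcal TR(v)$ has a unique solution in $L^2([0,T]\times D)$ for every $T$, and $|v|\le C_0\epsilon$.
\end{lemma}

\begin{proof}
On the $j$th Fourier mode, $\mathcal T$ is convolution in time with $-j^2e^{-j^2t}$. So $\mathcal T$ has norm at most one on $L^2([0,T]\times D)$. The iteration $v_0=Z$, $v_{i+1}=Z+\mathcal TR(v_i)$ therefore converges in this space to the unique solution.

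Let $s_\pm=\frac18\pm\frac1{16}$. The second part of \eqref{good} says exactly that $\sup_t[Z]_{s_\pm}\le\epsilon K^{\pm1/16}$. By \eqref{LP} and \eqref{besov}, for $s=s_\pm$,
\[
\sup_t[\mathcal TR(v_i)]_s\le C\sup_t[R(v_i)]_s\le C'\delta_0\sup_t[v_i]_s .
\]
Choose $\delta_0$ with $C'\delta_0\le\frac12$. By induction, $\sup_t[v_i]_{s_\pm}\le2\epsilon K^{\pm1/16}$ for all $i$. The Fourier coefficients of $v_i(t)$ converge for each $t$, so $2^{k/8}|\Pi_kv(t)|_8\le2\epsilon w_k$. Since $\bar v=\bar Z$, \eqref{LP} gives $|v(t)|_\infty\le\epsilon+C\epsilon\sum_kw_k\le C_0\epsilon$.
\end{proof}

We can now prove the substitute for the convolution bounds of \cite{S25,SZ26}.

\begin{proposition}\label{P:barrier}
Let $B'\ge B\ge2$ and $K\ge1$ be such that
\begin{equation}\label{K}
\sigma(r)^2\le KB^{m+1}\quad\text{and}\quad b(r)\le K^2B^m\qquad\text{for }0\le r\le B'.
\end{equation}
Let $\rho\le\rho'$ be stopping times such that $|u(\rho)|_\infty\le B$ and $\rho'\le\tau(B')$ on $\{\rho<\rho'\}$. Then, with $C=C(m)$,
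\[
\P\Big(\rho<\rho',\ \sup_{\rho\le t\le\rho'}|u(t)|_\infty>\tfrac54B\Big)\le C\,\E\Big[\frac{K^2}{B^2}\Delta Q+\frac KB\Delta J\Big].
\]
\end{proposition}

\begin{proof}
Let $R(v)=\frac1m((1+v)^m-1)-v$ on $[-\epsilon_1,\epsilon_1]$, extended by constants outside. Choose $\epsilon_1=\epsilon_1(m)\le\frac14$ so small that $|R'|\le\delta_0$. Let $\lambda=mB^{m-1}$. In the time variable $\lambda t$, and with the correspondingly rescaled white noise, apply Lemma \ref{L:linear} with $\epsilon=\epsilon_1/C_0$ and
\[
\varphi=\frac{\sigma(u)}{B\sqrt\lambda}1_{(\rho,\rho']},\qquad g=\frac{b(u)}{B\lambda}1_{(\rho,\rho']} .
\]
By \eqref{K}, its hypotheses hold with $(1+\frac1m)K$ in place of $K$. Moreover $\iint\varphi^2=\Delta Q/B^2$ and $\iint g=\Delta J/B$. It therefore suffices to show that $u\le\frac54B$ on $[\rho,\rho']$ whenever \eqref{good} holds and $\rho<\rho'$.

Fix such an outcome, take $v$ from Lemma \ref{L:nonlinear}, and set $U(t)=B(1+v(\lambda t))$. Then $\frac34B\le U\le\frac54B$. Also $U(\rho)=B$, since $Z$ vanishes before that time and $R(0)=0$. The function $v$ solves $\partial_tv=\partial_x^2(v+R(v))+g+\varphi\dot W$ weakly, and $B\lambda(v+R(v))=\Phi(U)-B^m$. So on $[\rho,\rho']$,
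\[
\partial_tU=\partial_x^2\Phi(U)+b(u)+\sigma(u)\dot W .
\]
The forcing is the same as for $u$. Hence the bounded function $d=u-U$ is a weak solution of
\[
\partial_td=\partial_x^2(\alpha d),\qquad d(\rho)\le0,\qquad \alpha:=\frac{\Phi(u)-\Phi(U)}{u-U},
\]
where $\alpha=\Phi'(U)$ if $u=U$. Since $0\le u\le B'$ and $\frac32\le U\le\frac54B$, the coefficient $\alpha$ lies between two positive constants.

We conclude by the classical duality argument \cite{ACP}. Fix a finite $t\in(\rho,\rho']$ and a smooth $\psi\ge0$. Take smooth $\alpha_j$, with the same bounds as $\alpha$, that converge to $\alpha$ in $L^2([\rho,t]\times D)$. Solve $\partial_s\phi_j+\alpha_j\phi_j''=0$ backward from $\phi_j(t)=\psi$. The maximum principle gives $\phi_j\ge0$. Multiplying the equation by $\phi_j''$ and integrating gives $\iint\alpha_j(\phi_j'')^2\le\frac12|\psi'|_2^2$. Therefore
\[
\langle d(t),\psi\rangle=\langle d(\rho),\phi_j(\rho)\rangle+\int_\rho^t\!\!\int(\alpha-\alpha_j)\,d\,\phi_j''\le C\|\alpha-\alpha_j\|_{L^2}\to0 .
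\]
Thus $u(t)\le U(t)\le\frac54B$.
\end{proof}

We have not shown that $|u(t)|_\infty$ is continuous. The following weaker fact is enough.

\begin{corollary}\label{C:jump}
For $B\ge3$, almost surely on $\{\tau(B)<\infty\}$, we have $|u(\tau(B))|_\infty>\frac23B$.
\end{corollary}

\begin{proof}
Let $G$ be the event that $\tau(B)<\infty$ and $|u(\tau(B))|_\infty\le\frac23B$. Take $B'>B$ and $\delta>0$. On $G$ set $\rho=\tau(B)$ and $\rho'=(\rho+\delta)\wedge\tau(B')$, and off $G$ set $\rho=\rho'=\infty$. On $G\cap\{\tau(B)<\tau(B')\}$, the norm $|u|_\infty$ exceeds $B>\frac54\cdot\frac23B$ somewhere in $[\rho,\rho']$. By Proposition \ref{P:barrier} at level $\frac23B$, this event has probability at most $C_{B,B'}\delta$ for every $\delta$. It is therefore null. By property (i) of solutions, these events exhaust $G$ as $B'\to\infty$.
\end{proof}

The summation over levels in the next proof is taken from \cite{S25}.

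\begin{proposition}\label{P:massblow}
Suppose that $\sigma(r)^2+b(r)\le C_2(1+r^{m+2})$. Then for $M>I(0)$,
\begin{equation}\label{sum}
\sum_{n\ge n_0}\P(\tau_{n+1}<\tau^1_M)\le C(m,C_2)\;\E\big[(Q+J)(\tau_M^1\wedge\tau_\infty)\big]<\infty .
\end{equation}
In particular, almost surely on $\{\tau_\infty<\infty\}$, the mass $I$ is unbounded on $[0,\tau_\infty)$.
\end{proposition}

\begin{proof}
Take $B=3^n$, $B'=3B$, $\rho=\tau_n\wedge\tau_M^1$ and $\rho'=\tau_{n+1}\wedge\tau^1_M$. Then \eqref{K} holds with $K=CB$. On $\{\tau_{n+1}<\tau_M^1\}$, Corollary \ref{C:jump} gives $|u(\rho')|_\infty>2B$, and in particular $\rho<\rho'$. By Proposition \ref{P:barrier},
\[
\P(\tau_{n+1}<\tau_M^1)\le C\,\E[\Delta Q+\Delta J].
\]
The intervals $[\rho,\rho')$ for different $n$ are disjoint, so summing gives \eqref{sum}. The right side is finite by Lemma \ref{L:mass}. If $\tau_\infty<\infty$ and $I<M$ on $[0,\tau_\infty)$, then every event in \eqref{sum} occurs. This has probability zero by the Borel--Cantelli lemma.
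\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
The probabilities in \eqref{sum} decrease with $n$. So Lemma \ref{L:mass} gives
\[
\P(\tau_{n_0+n}<\infty)\le\P(\tau_M^1<\infty)+\P(\tau_{n_0+n}<\tau_M^1)\le\frac{I(0)}M+\frac{CMI(0)}n .
\]
This bound is trivial if $M\le I(0)$. Taking $M=\sqrt n$ and letting $n\to\infty$ proves both assertions.
\end{proof}

\section{Proof of Theorem \ref{T2}: the reaction term}\label{S:reaction}

\subsection{Case $\gamma_*<\gamma\le1+\frac m2$}

These inequalities imply $\beta<m+2$ and $\beta<2\gamma$. By Proposition \ref{P:massblow}, it suffices to show that $I$ is bounded on $[0,T\wedge\tau_\infty)$ for every $T$. We find a semimartingale $V\ge\frac12\log(1+I)$ whose drift is bounded above by a constant. Optional stopping at $T\wedge\tau_n\wedge\tau_M^1$ then gives $\P(\tau_M^1\le T)\to0$ as $M\to\infty$, as required.

Suppose first that $\beta\le m$, so that $2\gamma>\beta+1$. Here the mass alone suffices, as in \cite{S26}. By the inequalities of H\"older and Young,
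\[
(1+I)\int b(u)\le C(1+|u|_{2\gamma})^{\beta+1}\le\frac12\int\sigma(u)^2+C .
\]
So $V=\log(1+I)$ has drift at most $C$.

Now suppose that $\beta>m$, so that $2\gamma>1+\frac{\beta+m}2$. Use \eqref{F} with
\[
a=\frac{\beta-m}2,\qquad 2\eta=2\gamma-1-\frac{\beta+m}2>0 .
\]
Lemma \ref{L:F}(a) with $q=\beta$ gives $|\mathcal D|\le C\varepsilon\int u^\beta$. Next let $I\ge M_*$, and let $h$ be the function in Lemma \ref{L:F}(b). The Hardy--Littlewood maximal inequality gives $|h|_\beta\le C|u|_\beta$. So there is $\delta>0$, independent of $k_0$, with
\[
\int_{\{u<\delta h\}}u^\beta\le\delta^\beta\int h^\beta\le\frac12\int u^\beta .
\]
Note that $a-1-\eta=\eta+\beta-2\gamma$. If $\delta h_{k_0}\ge1$, it follows that
\[
\mathcal N\ge c\int_{\{u\ge\delta h\}}h^{\eta+\beta-2\gamma}u^{2\gamma}\ge\frac c2\,\delta^{2\gamma-\beta}h_{k_0}^\eta\int u^\beta .
\]
Fix $k_0$ so large that $\varepsilon\le\frac12$, $|\mathcal D|\le\int u^\beta$, and $\mathcal N\ge2\int u^\beta$ whenever $I\ge M_*$. Set
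\[
V=I-F+1-e^{-I}\ge I/2 .
\]
Since $\beta<2\gamma$, we have $\int b(u)-\frac12\int\sigma(u)^2\le C-\frac14\int u^{2\gamma}$. The drift of $V$ is therefore at most
\[
C+2\cdot1_{\{I<M_*\}}\int u^\beta-\frac14e^{-I}\int u^{2\gamma} .
\]
This is bounded above by a constant, again because $\beta<2\gamma$.

\subsection{Case $\gamma<\gamma_*$ or $\gamma\le\frac\beta2$}

We follow the tripling scheme of \cite[Section 5]{SZ26}, with Proposition \ref{P:barrier} in place of the convolution estimates. Put $\nu=(2\gamma-\beta)_+$ and $\kappa=\frac12(\beta-m)_+$. When $I\ge4\pi$, at least half of the mass lies in $\{u\ge1\}$, and so
\begin{equation}\label{compare}
\int b(u)\ge cI^\beta,\qquad\int\sigma(u)^2\le C|u|_\infty^\nu\int b(u).
\end{equation}
Let $u_0$ be constant with $I(0)\ge12\pi$, and let $M_n=3^nI(0)$.

If $\nu=0$, set $\theta=1$, $B_n=\infty$ and $\tau(\infty)=\tau_\infty$. If $\nu>0$, the condition $\gamma<\gamma_*$ is equivalent to $\nu<1-\kappa$, and it implies $2\gamma-m-1<\kappa$. In this case choose
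\[
\frac1{1-\kappa}<\theta<\frac1\nu,\qquad B_n=M_n^\theta .
\]

Stage $0$ starts at $\rho_0=0$. If stage $n$ starts at $\rho_n$, it ends at
\[
\rho_{n+1}=\tau(B_{n+1})\wedge\inf\{t\in[\rho_n,\tau_\infty):I(t)\notin(M_{n-1},M_{n+1})\}.
\]
Stage $n+1$ starts only if $\rho_{n+1}<\tau(B_{n+1})$ and $I(\rho_{n+1})=M_{n+1}$. Increments over a stage that does not start are zero. Lemma \ref{L:mass} and \eqref{compare} give, for stage $n$,
\[
\E\Delta J\le 3M_n,\qquad \E\Delta Q\le CM_n^{1+\theta\nu},\qquad \E[\rho_{n+1}-\rho_n]\le CM_n^{1-\beta}.
\]
In particular, the total duration of all stages is finite almost surely.

For stage $n$ to end with $I=M_{n-1}$, the martingale $N$ must fall by at least $\frac23M_n$. By Doob's inequality, this has probability at most $CM_n^{\theta\nu-1}$.

If $\nu>0$, then \eqref{K} holds with $B=B_n$, $B'=B_{n+1}$ and $K=CB_n^\kappa$. If stage $n$ ends at $\tau(B_{n+1})$, then $|u(\rho_{n+1})|_\infty>2B_n$ by Corollary \ref{C:jump}. By Proposition \ref{P:barrier} and Lemma \ref{L:mass}, this has probability at most
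\[
C\Big(\frac{K^2M_n^2}{B_n^2}+\frac{KM_n}{B_n}\Big)\le CM_n^{1-\theta(1-\kappa)} .
\]

Both exponents are negative, so the sum of these probabilities over $n$ tends to zero as $I(0)\to\infty$. Outside these events there are two possibilities. Either some stage ends at $\tau_\infty$, or every stage starts and $I$ becomes unbounded in finite time. In both cases $\tau_\infty<\infty$.

\subsection{Case $\gamma>1+\frac m2$}

By the previous case we may assume $\beta<2\gamma$. Then $b\le\delta\sigma^2+C_\delta$ for every $\delta>0$, and Proposition \ref{P:QV} gives
\[
\E Q(1\wedge\tau_n)\le C\big(I(0)+\delta\,\E Q(1\wedge\tau_n)+2\pi C_\delta\big).
\]
Taking $\delta$ small yields $\E Q(1\wedge\tau_\infty)\le C(1+I(0))$. Let $I(0)\ge8\pi$. On $\{\tau_\infty>1\}$, either $N$ reaches $-I(0)/2$ by time $1$, or $I\ge I(0)/2$ on $[0,1]$. The second alternative implies $Q(1)\ge cI(0)^{2\gamma}$. The inequalities of Doob and Markov now give
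\[
\P(\tau_\infty>1)\le C\big(I(0)^{-1}+I(0)^{1-2\gamma}\big)\to0 .
\]
This completes the proof of Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}: construction of solutions}\label{S:existence}

We use the variational theorem of Krylov and Rozovskii \cite[Theorems 4.2.4 and 4.2.5]{PR}. It concerns a Gelfand triple $\mathcal V\subset\mathcal H\subset\mathcal V^*$ and a hemicontinuous drift of linear growth from $\mathcal V$ to $\mathcal V^*$. If the drift and the noise coefficient are jointly weakly monotone and coercive, there is a unique solution in $L^2(\Omega\times[0,T];\mathcal V)$ with continuous paths in $\mathcal H$. This solution is the weak limit of its Galerkin approximations, and It\^o's formula holds for $\|\cdot\|_{\mathcal H}^2$.

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Fix $n\ge n_0$ and let $B=3^n$. Let $\chi$ be a Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $[0,B]$ and to $0$ on $[2B,\infty)$. Put $b_n=\chi b$ and $\sigma_n=\chi\sigma$, extended by zero to negative arguments. Let $\Phi_n=\Phi$ on $[0,2B]$, extended with slope one on both sides. Then $\Phi_n$ is Lipschitz. The inequality \eqref{mono} holds for these coefficients on each of $(-\infty,0]$, $[0,B]$ and $[B,\infty)$, and hence on $\mathbb R$, with some constant $L$.

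Let $G=(\mu-\partx^2)^{-1}$ with $\partx=\partial_x$, and let $G(0)=\frac1{2\pi}\sum_{j\in\mathbb Z}(\mu+j^2)^{-1}$ be its kernel on the diagonal. Choose $\mu>0$ with $LG(0)\le1$. Take $\mathcal V=L^2$ and $\mathcal H=H^{-1}$, with norm $\|f\|_*^2=\langle f,Gf\rangle$. Multiplication by $g\in L^2$ has squared Hilbert--Schmidt norm $G(0)|g|_2^2$ from $L^2$ to $\mathcal H$.

For $f_1,f_2\in L^2$, let $d=f_1-f_2$. Write $\delta\Phi,\delta b,\delta\sigma$ for the corresponding differences of the truncated coefficients, and let $\mathcal E=\langle\delta\Phi,d\rangle$. Since $\partial_x^2G=\mu G-1$ and $|\delta\Phi|_2^2+|\delta b|_2^2\le C\mathcal E$,
\begin{equation}\label{monotone}
2\langle\delta\Phi,\partial_x^2Gd\rangle+2\langle\delta b,Gd\rangle+G(0)|\delta\sigma|_2^2\le-\mathcal E+C\mathcal E^{1/2}\|d\|_*\le-\tfrac12\mathcal E+C\|d\|_*^2 .
\end{equation}
This is weak monotonicity. Taking $f_2=0$ and using $r\Phi_n(r)\ge cr^2-C$ gives coercivity. So the truncated equation has a unique variational solution $u_n$.

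We claim that $0\le u_n\le2B$. Let $(e_i)$ be the trigonometric basis. Let $u^j$ solve the truncated equation with $\Phi_n(r)+r/j$ in place of $\Phi_n$ and with only the first $j$ modes of $W$. For fixed $j$, It\^o's formula for $|\cdot|_2^2$ bounds its Galerkin approximations in $L^2(\Omega\times[0,T];H^1)$. So $u^j$ belongs to this space. It\^o's formula therefore applies to $\int\psi(u^j)$ for $\psi\in C^2$ with bounded $\psi''$ \cite[Appendix A]{DHV}. Choose such a $\psi$ that is convex, nonnegative, and zero exactly on $[0,2B]$. The diffusion term is nonpositive. All other terms vanish, since $b_n$ and $\sigma_n$ are supported in $[0,2B]$. Hence $0\le u^j\le2B$. By \eqref{monotone} and Gronwall's lemma,
\[
\sup_{t\le T}\E\|u^j(t)-u_n(t)\|_*^2\le C\,\E\int_0^T\Big(\frac1j|u^j|_2\,|u^j-u_n|_2+\sum_{i>j}\|\sigma_n(u_n)e_i\|_*^2\Big)dt\to0 .
\]
The set $\{0\le f\le2B\}$ is closed in $\mathcal H$, and $u_n$ is continuous in $\mathcal H$. This proves the claim. In particular, $u_n$ is a solution in the sense of Section \ref{S:setup} for the coefficients $\Phi,b_n,\sigma_n$.

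By \eqref{monotone} and Gronwall's lemma, any process that solves the $n$th truncated equation up to a stopping time agrees with $u_n$ up to that time. While bounded by $3^n$, each of $u_n$ and $u_{n+1}$ solves the equation of the other. So they exceed $3^n$ at the same time $\tau_n$ and agree until then. Set $\tau_\infty=\sup_n\tau_n$, and $u=u_n$ on $[0,\tau_n]$. Corollary \ref{C:jump}, applied to $u_{n+1}$, shows that $|u(\tau_{n+1})|_\infty>2\cdot3^n$, and hence $\tau_n<\tau_{n+1}$, whenever $\tau_{n+1}<\infty$. So $u$ has properties (i) and (ii).

Any other solution agrees with $u_n$ until it exceeds $3^n$. It therefore agrees with $u$ while both exist, and property (i) forces the explosion times to be equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Let $\Phi_j$ and $\sigma_j$ be the piecewise linear interpolations of $\Phi$ and $\sigma$ with mesh $1/j$, except that $\Phi_j=\Phi$ on $[1,\infty)$. They satisfy Assumptions \ref{A1} and \ref{A2}, and the growth bound holds uniformly in $j$. Let $u_j$ be the corresponding solutions, with stopping times $\tau_n^j$. They are global, and by \eqref{tail} the random variables $U_j=\sup_t|u_j(t)|_\infty$ are tight.

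Fix $n$ and $T$. The processes $u_j(\cdot\wedge\tau^j_n)$ are bounded by $3^n$. By \eqref{weak}, their increments in $H^{-2}$ have fourth moment at most $C|t-s|^2$. They are therefore tight in $C([0,T];H^{-1})$.

For $\ell\le1$, let $g_\ell$ be the kernel of $(1-\ell^2\partial_x^2)^{-1}$. It is an even probability density with $g_\ell(0)\le C/\ell$. It\^o's formula for $\langle u_j,g_\ell*u_j\rangle$ gives
\[
\E\int_0^{T\wedge\tau^j_n}\!\!\iint g_\ell(x-y)\big(\Phi_j(u_j(x))-\Phi_j(u_j(y))\big)\big(u_j(x)-u_j(y)\big)\,dx\,dy\,dt\le C_{n,T}\,\ell .
\]
Because $\Phi$ is strictly increasing, for each $\delta>0$ there is $C_\delta$, independent of $j$, such that
\[
|r-s|\le\delta+C_\delta(\Phi_j(r)-\Phi_j(s))(r-s)\qquad\text{for }0\le r,s\le3^n.
\]
Hence $\sup_j\E\int_0^{T\wedge\tau_n^j}|u_j-g_\ell*u_j|_1\,dt\to0$ as $\ell\to0$. Convolution with $g_\ell$ maps $H^{-1}$ continuously into $L^1$, and $\sup_j\P(\tau_n^j<\infty)\to0$ as $n\to\infty$. So $(u_j)$ is tight in $C([0,T];H^{-1})\cap L^1([0,T]\times D)$ for every $T$.

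By Skorokhod's theorem we may assume that, along a subsequence, the solutions, their driving noises and the $U_j$ converge almost surely. The limit $u$ is nonnegative and bounded by $\lim U_j$. By bounded convergence, $\Phi_j(u_j)\to\Phi(u)$ and $\sigma_j(u_j)\to\sigma(u)$ in $L^2([0,T]\times D)$ almost surely. The limiting noise is a white noise for the filtration generated by itself and $u$. When noises and $L^2$ integrands converge in probability, so do the stochastic integrals \cite[Lemma 2.1]{DGT}. Thus $u$ satisfies \eqref{weak} for all $t\ge0$.
\end{proof}

\end{document}
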